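\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}

\def\Prob{\mathbb{P}}
\def\Erw{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\1{\mathbf{1}}
\def\dis{\operatorname{dis}}
\def\hD{\widehat D}
\allowdisplaybreaks

\title{Persistence for order-one autoregressive processes with uniform innovations beyond the Mallows-Riordan range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the persistence probabilities of an AR(1) sequence with uniform innovations for every positive drift $\theta$. For symmetric innovations this closes the gap $\frac12<\theta<2$ left by the formulae of Alsmeyer, Bostan, Raschel and Simon. Their Mallows-Riordan polynomial becomes the first term of a signed sum of parking function enumerators. For all $\theta\in(0,1)$, the exponential rate of persistence is given by the first zero of an explicit entire function. We also locate the possible phase transitions in $\theta$ and compute the corresponding jumps. In the symmetric case, the number of transitions grows exponentially with the time horizon, and the rate is analytic exactly outside the union of $[\frac23,1)$ and a closed null set.
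\end{abstract}

\section{Introduction and main results}

For $\pi\in\{1,\dots,n\}^n$, let $\nu_t(\pi)$ be the number of indices $j$ with $\pi_j\le t$. One calls $\pi$ a parking function if $\nu_t(\pi)\ge t$ for $t=1,\dots,n$, and its displacement is then $\dis(\pi)=\sum_{t=1}^n(\nu_t(\pi)-t)$. Summing over all parking functions of length $n$, put
\begin{equation}\label{eq:J}
J_{n+1}(\theta;x)\;=\;\sum_{\pi}\theta^{\dis(\pi)}\,x_{\pi_1}\cdots x_{\pi_n},\qquad x\in\mathbb R^n .
\end{equation}
The first of these polynomials are
\begin{align*}
J_2(\theta;x)&\;=\;x_1,\\
J_3(\theta;x)&\;=\;2x_1x_2+\theta x_1^2,\\
J_4(\theta;x)&\;=\;6x_1x_2x_3+3\theta\,(x_1x_2^2+x_1^2x_3)+3\theta^2x_1^2x_2+\theta^3x_1^3 .
\end{align*}
Up to scaling, they are the volume polynomials of Stanley and Pitman \cite{SP}. By a theorem of Kreweras \cite{Kr}, $J_{n+1}(\theta):=J_{n+1}(\theta;1,\dots,1)$ is the Mallows-Riordan polynomial \cite{MR}, which counts labeled trees by inversions.

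We shall use the polynomials \eqref{eq:J} to solve a persistence problem. Let
\[
Y_0=0,\qquad Y_n=\theta Y_{n-1}+X_n\quad(n\ge1),
\]
where the $X_n$ are independent and uniform on $[-a,1]$, with $a>0$ fixed. By scaling, this covers every interval with $0$ in its interior. With $T=\inf\{n\ge1:Y_n<0\}$, set
\[
p_n(\theta)=\Prob[T>n]\qquad\text{and}\qquad P(\theta,z)=\sum_{n\ge0}p_n(\theta)z^n .
\]
The main theorem of Alsmeyer, Bostan, Raschel and Simon \cite[Theorem 1]{ABRS} states that
\begin{equation}\label{eq:ABRS}
p_n(\theta)\;=\;\frac{J_{n+1}(\theta)}{2^n\,n!}\qquad\text{for $a=1$ and }\theta\in[-1,\tfrac12].
\end{equation}
By duality they also treat $\theta<-1$ and $\theta\ge2$, and for general $a$ they treat $\theta\le a/(1+a)$, see \cite[Proposition 5.8]{ABRS}. The remaining drifts are left open there, apart from small $n$ and the classical case $\theta=a=1$.

Several related problems have been solved since. Aurzada and Raschel \cite{AR} obtained the full phase diagram for MA(1) sequences with uniform innovations. Vysotsky and Wachtel \cite{VW} found the persistence asymptotics of AR(1) sequences with $\pm1$ innovations and $\theta\le\frac23$. Donnart and Simon \cite{DS} studied general continuous innovations and characterized the exponential rate implicitly. To our knowledge, neither $p_n(\theta)$ nor its rate has been computed for uniform innovations in the missing range.

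Our formula is indexed by \emph{words} $w=w_1\cdots w_m$ in the two letters $1$ and $-a$, which we display as $+$ and $-$. We write $|w|=m$ and define the \emph{sign} and the \emph{height} of $w$ by
\[
s_w=(-1)^{\#\{j\,:\,w_j=-a\}}\qquad\text{and}\qquad h_w=h_w(\theta)=\sum_{j=1}^m\theta^{1-j}w_j .
\]
A nonempty word $w$ is a \emph{ladder word} if $h_w\ge0$ and $h_u<0$ for every nonempty proper suffix $u$ of $w$. Let $\cL(\theta)$ be the set of ladder words. Given ladder words $w^1,\dots,w^r$ of total length $n$, let $x(w^1,\dots,w^r)\in\mathbb R^n$ be obtained from their concatenation by replacing the first letter of each $w^i$ with $h_{w^i}$ and all other letters with $0$.

\begin{theorem}\label{thm:1}
For all $a>0$, $\theta>0$ and $n\ge1$, one has
\begin{equation}\label{eq:main}
p_n(\theta)\;=\;\frac{1}{(1+a)^n\,n!}\sum s_{w^1}\cdots s_{w^r}\,J_{n+1}\big(\theta;x(w^1,\dots,w^r)\big),
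\end{equation}
where the sum runs over all $r\ge1$ and all $w^1,\dots,w^r\in\cL(\theta)$ of total length $n$.
\end{theorem}

A ladder word of length $m\ge2$ ends with $-$, so that $0\le\theta^{m-1}h_w<\theta/(1-\theta)-a$ if $\theta<1$. Hence $\cL(\theta)=\{+\}$ for $\theta\le a/(1+a)$, and the sum in \eqref{eq:main} then reduces to $J_{n+1}(\theta)$, as in \eqref{eq:ABRS}. For $\theta\le(1+a)/(2+a)$ there is at most one ladder word of each length, and all of them can be read off a single orbit of a piecewise linear map, see Lemma~\ref{lem:orbit}.

For an example take $a=1$, let $\theta_m$ be the positive root of $\theta+\dots+\theta^{m-1}=1$, and put $h=1+\theta^{-1}-\theta^{-2}$. Then
\[
2^4\,4!\,p_4(\theta)\;=\;
\begin{cases}
J_5(\theta)&\text{on }(0,\theta_4],\\
J_5(\theta)-\theta^2(\theta+h)^4&\text{on }[\theta_4,\theta_3],\\
J_5(\theta)-\theta^2(\theta+h)^4-4\theta^3h^3+(\theta^2-\theta^6)h^4&\text{on }[\theta_3,1].
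\end{cases}
\]
At $\theta=1$ this gives Sparre Andersen's value $p_4(1)=35/128$.

Theorem~\ref{thm:1} is proved in Subsection~\ref{sec:proof1} by letting the killed transition operator act on truncated powers. The knots of these functions are backward images of $0$. The same points carry the step functions used in \cite{VW} for $\pm1$ innovations, but here the backward dynamics need not be single-valued.

\medskip
For $\theta\in(0,1)$, it is known that $p_n(\theta)$ decays at an exponential rate $\lambda(\theta)$, the leading eigenvalue of a compact operator \cite{AMZ,HKW}. Whether $\lambda(\theta)$ can be computed for $\theta>a/(1+a)$ is asked in \cite[Remark 5.9(c)]{ABRS}. To answer this, we attach to each word $w$ the weights
\[
\omega_k(w)\;=\;s_w\Big(\frac{z}{1+a}\Big)^{|w|}\theta^{\,k|w|+|w|(|w|-1)/2},\qquad k\ge0,
\]
and the matrix $M^w=(M^w_{kj})_{k,j\ge0}$ given by
\[
M^w_{kj}\;=\;\omega_k(w)\,\frac{h_w^{\,k+|w|-j}}{(k+|w|-j)!}\quad\text{if }j\le k+|w|,\qquad M^w_{kj}=0\quad\text{otherwise},
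\]
with $0^0=1$. We put $M(\theta,z)=\sum_{w\in\cL(\theta)}M^w$.

\begin{theorem}\label{thm:2}
Let $a>0$ and $\theta\in(0,1)$. The entries of $M(\theta,z)$ are absolutely summable, the function $D(\theta,z)=\det(I-M(\theta,z))$ is entire in $z$, and
\begin{equation}\label{eq:ratio}
P(\theta,z)\;=\;\frac{D(\theta,\theta z)}{D(\theta,z)}
\end{equation}
near $z=0$. Moreover, $D(\theta,\cdot)$ has a unique zero $\zeta=\zeta(\theta)$ of least modulus. This zero is simple and lies in $(1,\infty)$, and
\[
p_n(\theta)\;\sim\;-\frac{D(\theta,\theta\zeta)}{\zeta\,\partial_zD(\theta,\zeta)}\;\zeta^{-n}\qquad\text{as }n\to\infty .
\]
In particular, $\lambda(\theta)=1/\zeta(\theta)$.
\end{theorem}

The proof is in Subsection~\ref{sec:proof2}. Equation \eqref{eq:ratio} and $D(\theta,0)=1$ determine $D$. For $\theta\le a/(1+a)$, a comparison with \cite{ABRS} therefore identifies $D(\theta,z)$ with the deformed exponential function $\sum_n\theta^{n(n-1)/2}y^n/n!$ at $y=-z/((1+a)(1-\theta))$.

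\medskip
We turn to the dependence on $\theta$. A ladder word of height zero is called \emph{critical}, and so is a drift at which such a word exists. The \emph{order} of a drift is the least length of a critical word, or $\infty$ if there is none. It is always at least $2$. A critical drift is \emph{simple} if its shortest critical word is unique. We write $\Theta$ for the set of critical drifts and $\Theta_n$ for the finite set of those of order at most $n$. For $\theta_0$ of order $m<\infty$, let
\[
\kappa_j\;=\;\frac{\theta_0^{\,m(m-1)/2}}{(1+a)^m}\sum_{w\text{ critical at }\theta_0,\ |w|=m}s_w\,h_w'(\theta_0)^j .
\]

\begin{theorem}\label{thm:3}
Let $a>0$. On each component of $(0,\infty)\setminus\Theta_n$, the function $p_n$ is a Laurent polynomial. If $\theta_0$ has order $m\le n$, then $p_n$ is $\cC^{m-1}$ near $\theta_0$ and
\begin{equation}\label{eq:jump}
p_n^{(m)}(\theta_0+)-p_n^{(m)}(\theta_0-)\;=\;\kappa_m\,p_{n-m}(\theta_0).
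\end{equation}
If $\theta_0$ is simple, then $\kappa_j\ne0$ for all $j$. A critical drift $\theta_0$ is simple whenever $\theta_0\le(1+a)/(2+a)$ or $a$ is transcendental.
\end{theorem}

\begin{corollary}\label{cor:1}
Let $a=1$.
\begin{enumerate}
\item[\rm(a)] For $n\ge2$, the function $p_n$ is $\cC^2$ on $(0,\infty)\setminus\{1\}$, and $p_n''(1+)-p_n''(1-)=-p_{n-2}(1)/4$. For $3\le m\le n$, it is $\cC^{m-1}$ but not $\cC^m$ near $\theta_m$ and near $1/\theta_m$.
\item[\rm(b)] The number of points of $(\frac12,1)$ at which $p_n$ is not analytic is $O(2^n/n)$. For $n\ge4$ it is at least $2^{n/2-1}/n$, and at least $2^{n-2}/n$ if $n$ is a power of $2$.
\item[\rm(c)] The points at which some $p_n$ is not analytic are dense in $[\frac23,\frac32]$.
\end{enumerate}
\end{corollary}

These results are proved in Subsections~\ref{sec:proof3} and~\ref{sec:cor}. Part (a) explains the smoothness at the generalized Fibonacci numbers $\theta_m$ observed in \cite[Figure 1]{ABRS}. It also shows that the second order transition found there at $\theta=-1$ has a counterpart at $\theta=1$. Part (b) corrects the description in the introduction of \cite{ABRS}, where the $\theta_m^{\pm1}$ are the only positive transition points. The first additional ones appear for $n=5$. In $(\frac12,1)$ they are the roots $0.7748\ldots$ of $\theta^4+\theta^3-\theta^2+\theta-1$ and $0.8483\ldots$ of $\theta^4+\theta^3+\theta^2-\theta-1$.

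Our last theorem shows that the rate is one degree smoother than the probabilities, and determines where it is analytic. For $\theta\in[\frac12,\frac23)$, consider the partially defined map
\[
\tau_\theta(y)=\frac{y+1}{\theta}\ \text{ on }\Big[0,\frac{2\theta-1}{1-\theta}\Big],\qquad
\tau_\theta(y)=\frac{y-1}{\theta}\ \text{ on }\Big[1,\frac1{1-\theta}\Big].
\]
Let $S$ consist of $\frac23$ and of those $\theta\in[\frac12,\frac23)$ for which all iterates $\tau_\theta^n(0)$ are defined. By \cite[Theorem 1]{VW}, $S$ is a closed set of Lebesgue measure zero.

\begin{theorem}\label{thm:4}
{\rm(a)} Let $a>0$ and let $\theta_0\in(0,1)$ have order $m\le\infty$. For each finite $k\le m$, the rate $\lambda$ is $\cC^k$ near $\theta_0$. If $m<\infty$, it is $\cC^{m+1}$ near $\theta_0$ if and only if $\kappa_{m+1}=0$. If $\theta_0\notin\overline\Theta$, it is analytic at $\theta_0$.

{\rm(b)} For $a=1$, the rate $\lambda$ is analytic at $\theta\in(0,1)$ if and only if $\theta\notin S\cup[\frac23,1)$. It is not $\cC^\infty$ on any open interval meeting $S\cup[\frac23,1)$.
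\end{theorem}

For $a=1$, the rate is thus $\cC^3$ on $(0,1)$ and fails to be $\cC^4$ at $(\sqrt5-1)/2$. It has derivatives of all orders outside a countable set, yet is nowhere analytic on $[\frac23,1)$. The endpoint $\frac12\in S$ of the range in \eqref{eq:ABRS} is a transition of infinite order. The proof is given in Subsections~\ref{sec:proof4a} and~\ref{sec:proof4b}. We do not decide whether $\kappa_m$ can vanish at a non-simple critical drift, see Subsection~\ref{sec:open}.

\section{The case $\theta>0$}

\subsection{Ladder words}

Heights satisfy
\begin{equation}\label{eq:concat}
h_{uv}=h_u+\theta^{-|u|}h_v,\qquad\text{in particular}\qquad h_{\sigma u}=\sigma+h_u/\theta
\end{equation}
for a letter $\sigma$. The empty word has height $0$ and sign $1$. Let $\cN(\theta)$ be the set of words, including the empty one, all of whose nonempty suffixes have negative height. The words $\sigma u$ with $u\in\cN(\theta)$ are exactly the ladder words and the nonempty elements of $\cN(\theta)$. By \eqref{eq:concat}, a ladder word begins with $+$ and has height in $[0,1]$.

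It also follows from \eqref{eq:concat} that a word $w$ of length $m$ is critical if and only if it drives an \emph{excursion}. By this we mean that the sequence $y_0=0$, $y_k=\theta y_{k-1}+w_k=\theta^{k-1}h_{w_1\cdots w_k}$ satisfies $y_1,\dots,y_{m-1}>0$ and $y_m=0$.

\begin{Lemma}\label{lem:slope}
{\rm(a)} If $w\in\cN(\theta)\cup\cL(\theta)$ and $|w|\ge2$, then $h_w'(\theta)\ge a\theta^{-|w|}$.

{\rm(b)} If $0<\theta'<\theta''$ and $(\theta',\theta'')\cap\Theta_n=\emptyset$, then the words of length at most $n$ in $\cN(\theta)$ and in $\cL(\theta)$ do not depend on $\theta\in[\theta',\theta'')$.

{\rm(c)} If $\theta\in(0,1)\setminus\overline\Theta$, then $\cN$ and $\cL$ are constant near $\theta$, and $h_w(\theta)\to-\infty$ as $|w|\to\infty$ in $\cN(\theta)\cup\cL(\theta)$. In particular, $\cL(\theta)$ is finite.
\end{Lemma}

\begin{proof}
(a) Write $w=\sigma u$ with $u\in\cN(\theta)$. Then $h_w'=h_u'/\theta-h_u/\theta^2$. This equals $a\theta^{-2}$ if $|u|=1$ and is always at least $h_u'/\theta$, so the claim follows by induction.

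(b) We use induction on the length. Suppose that $|u|<n$ and $u\in\cN(\theta)$ for all $\theta\in[\theta',\theta'')$. Then $h_{\sigma u}$ is nondecreasing on this interval by (a), and has no zero in its interior. It is therefore either negative throughout or nonnegative throughout.

(c) By (b), both sets are constant on a neighborhood of some interval $[\theta,\theta'']$ with $\theta<\theta''<1$. Since $h_w(\theta'')\le1$, part (a) gives $h_w(\theta)\le1-a(\theta''-\theta)(\theta'')^{-|w|}$ for $|w|\ge2$.
\end{proof}

The next lemma expresses, in terms of words, the determinism in reversed time found in \cite{VW}.

\begin{Lemma}\label{lem:orbit}
Let $\theta\le(1+a)/(2+a)$. Define $t_0=0$ and
\[
t_n=1+t_{n-1}/\theta\ \text{ if }t_{n-1}<-\theta,\qquad t_n=-a+t_{n-1}/\theta\ \text{ if }t_{n-1}\ge-\theta .
\]
Let $1=m_0<m_1<\cdots$ be the indices $n$ at which the second case occurs. Then $\cL(\theta)$ consists of one word for each $m_i$, of length $m_i$, sign $(-1)^i$ and height $1+t_{m_i-1}/\theta$. At most one of these words is critical.
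\end{Lemma}

\begin{proof}
Put $b=\theta/(1-\theta)\le1+a$. If $h_u\le-b$, then $h_{\sigma u}\le1-b/\theta=-b$, so that $u$ is not a suffix of any ladder word. Moreover, $h_{+u}\le0$ implies $h_{-u}=h_{+u}-1-a\le-b$. Hence every proper suffix of a ladder word is built from the empty word by the following rule: prepend $+$ if the resulting height is negative, and $-$ otherwise. The word $u_n$ built in $n$ steps belongs to $\cN(\theta)$ and has height $t_n$, and $+u_{n-1}$ is a ladder word if and only if $t_{n-1}\ge-\theta$. This gives the description of $\cL(\theta)$. If $+u_{n-1}$ is critical, then $t_n\le-b$ and there is no longer ladder word.
\end{proof}

For instance, $\cL(\theta)=\{+,\,{+}{+}{-}\}$ if $a=1$ and $0.619\le\theta\le0.647$.

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

For a locally bounded measurable function $g$ on $[0,\infty)$, let
\[
Kg(x)=\frac1{1+a}\int_{-a}^1g(\theta x+t)\,\1_{\{\theta x+t\ge0\}}\,dt,\qquad x\ge0,
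\]
so that $p_n(\theta)=K^n1(0)$. For $k\ge0$ and real $h$, put
\[
e_{k,h}(x)=\frac{(\theta x+h)^k}{k!}\,\1_{\{\theta x+h\ge0\}},\qquad
\bar e_{k,h}(x)=\frac{(\theta x+h)^k}{k!}\,\1_{\{\theta x+h<0\}} .
\]
If $h\le0$, then $e_{k,h}$ vanishes on the negative half-line. The indicator in $K$ can then be dropped, and integration gives
\begin{equation}\label{eq:K}
Ke_{k,h}=\frac{\theta^k}{1+a}\big(e_{k+1,\,1+h/\theta}-e_{k+1,\,-a+h/\theta}\big),\qquad h\le0 .
\end{equation}
For any $h$, the binomial formula shows that on $[0,\infty)$
\begin{equation}\label{eq:binom}
e_{k,h}=\sum_{j=0}^k\frac{h^{k-j}}{(k-j)!}\,e_{j,0}\;-\;\bar e_{k,h},
\end{equation}
where the last term vanishes if $h\ge0$.

With a view to Theorem~\ref{thm:3}, we freeze the sets of words at a drift $\theta_0>0$, while heights, weights and $K$ are evaluated at a nearby drift $\theta$. In the rest of this section, series in $z$ are formal. The words ``for $\theta$ near $\theta_0$'' and the symbols $O$ and $o$ refer to each coefficient separately. Put
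\[
M_0=\sum_{w\in\cL(\theta_0)}M^w,\qquad c_k=\sum_{r\ge0}(M_0^r)_{0k},\qquad
G=\sum_{k\ge0}c_k\sum_{u\in\cN(\theta_0)}\omega_k(u)\,e_{k+|u|,h_u}.
\]
The entry $(M_0)_{kj}$ is divisible by $z^{\max(1,j-k)}$. Hence $c_k$ is divisible by $z^k$, and every coefficient of these series is a finite sum.

\begin{Prop}\label{prop:key}
For $\theta$ near $\theta_0$, one has $G(0)=c_0$ and
\begin{equation}\label{eq:key}
G-zKG=1+\cE,\qquad\text{where}\quad
\cE=\sum_{k\ge0}c_k\sum_{w\text{ critical at }\theta_0}\omega_k(w)\,\bar e_{k+|w|,h_w}.
\end{equation}
\end{Prop}

\begin{proof}
A given coefficient involves finitely many words. Take $\theta$ so close to $\theta_0$ that those among their heights which are nonzero at $\theta_0$ keep their sign. Then only the term with $k=|u|=0$ contributes to $G(0)$. Since $\omega_k(\sigma u)=s_\sigma z(1+a)^{-1}\theta^{k+|u|}\omega_k(u)$, formula \eqref{eq:K} yields
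\begin{align*}
zKG&=\sum_kc_k\sum_{u\in\cN(\theta_0)}\sum_\sigma\omega_k(\sigma u)\,e_{k+|\sigma u|,h_{\sigma u}}\\
&=G-\sum_kc_ke_{k,0}+\sum_kc_k\sum_{w\in\cL(\theta_0)}\omega_k(w)\,e_{k+|w|,h_w}.
\end{align*}
By \eqref{eq:binom}, the last double sum equals $\sum_j\sum_kc_k(M_0)_{kj}\,e_{j,0}-\cE$. It remains to note that $\sum_kc_k(M_0)_{kj}=c_j-\1_{\{j=0\}}$ and $e_{0,0}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $\theta=\theta_0$. Then $\cE=0$, whence
\begin{equation}\label{eq:G}
G=\sum_{n\ge0}z^nK^n1\qquad\text{and}\qquad P(\theta,z)=c_0=\sum_{r\ge0}\big(M(\theta,z)^r\big)_{00}.
\end{equation}
Thus $p_n(\theta)z^n$ is the sum of the products $M^{w^r}_{k_rk_{r-1}}\cdots M^{w^1}_{k_1k_0}$ over all sequences of ladder words of total length $n$ and all integers $k_i\ge0$ with $k_0=k_r=0$.

Fix the words, and put $l_i=|w^1|+\dots+|w^i|$ and $n_i=k_i+|w^i|-k_{i-1}$. Only $n_i\ge0$ contributes, and $k_i=n_1+\dots+n_i-l_i$. There are $n!/\prod_in_i!$ sequences $\pi$ taking the value $l_{i-1}+1$ exactly $n_i$ times for each $i$. They satisfy
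\[
\nu_t(\pi)-t=k_i+l_i-t\qquad\text{for }l_{i-1}<t\le l_i .
\]
The conditions $k_i\ge0$ therefore say exactly that these sequences are parking functions, and $\dis(\pi)=\sum_i\big(k_i|w^i|+|w^i|(|w^i|-1)/2\big)$. The above product equals
\[
\Big(\frac z{1+a}\Big)^n\,\theta^{\dis(\pi)}\prod_{i=1}^r s_{w^i}\frac{h_{w^i}^{\,n_i}}{n_i!}.
\]
Parking functions taking any other value do not contribute to $J_{n+1}(\theta;x(w^1,\dots,w^r))$. Summing over the $k_i$ and then over the words gives \eqref{eq:main}.
\end{proof}

\begin{Rem}
The innovation law enters this proof only through \eqref{eq:K}. Any step density can be written almost everywhere as a finite sum $\sum_i\gamma_i\1_{(-\infty,v_i]}$. Theorem~\ref{thm:1} holds for such a density with the same proof, the letters being the $v_i$ and the weights $\pm1/(1+a)$ being replaced by the $\gamma_i$.
\end{Rem}

\subsection{Behavior at a critical drift and proof of Theorem~\ref{thm:3}}\label{sec:proof3}

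By Theorem~\ref{thm:1} and Lemma~\ref{lem:slope}(b), $p_n$ is a Laurent polynomial on each component of $(0,\infty)\setminus\Theta_n$. Fix $\theta_0$ of order $m<\infty$. Let $P^+$ and $P^-$ be the series whose coefficients are the Laurent polynomials valid immediately to the right and to the left of $\theta_0$. Then $P^+=c_0$.

The density of $Y_n$ on the event $\{T>n-1\}$ is
\[
f_n(y)=\frac1{1+a}\,\Prob\big[T>n-1,\ y-1\le\theta Y_{n-1}\le y+a\big].
\]
It is jointly continuous in $\theta$ and $y\in(-a,1)$, because $Y_1,\dots,Y_{n-1}$ depend continuously on $\theta$ and have no atoms. Let $F(z)=\sum_{n\ge1}f_n(0)z^n$, evaluated at the drift $\theta_0$, and let $H(z)=z^mF(z)$. The following expansion goes one order further than Theorem~\ref{thm:3} requires. The extra term will govern the rate.

\begin{Prop}\label{prop:wall}
As $\delta=\theta-\theta_0\uparrow0$, one has
\begin{equation}\label{eq:wall}
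\log P^+-\log P^-=A+\frac{\kappa_{m+1}\,\delta^{m+1}}{\theta_0\,(m+1)!}\big(H(\theta_0z)-H(z)\big)+o(\delta^{m+1}),
\end{equation}
where $A$ is a polynomial in $z$ of degree at most $m+1$ with $A=\kappa_mz^m\delta^m/m!+O(\delta^{m+1})$.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:c1}
\theta_0\,c_1=F(\theta_0z)\,P(\theta_0,z)\qquad\text{at }\theta=\theta_0 .
\end{equation}
Put $\psi_n=K^n1$, a continuous function. The chain started at $x\ge0$ is $Y_k+\theta^kx$. Decomposing according to the value of $T$, we get
\[
\psi_n(x)-\psi_n(0)=\sum_{k=1}^n\int_{-\theta^kx}^0f_k(y)\,\psi_{n-k}(y+\theta^kx)\,dy,
\]
and so $\psi_n'(0+)=\sum_{k=1}^n\theta^kf_k(0)p_{n-k}(\theta)$. On the other hand, the terms of $G$ with $u$ nonempty vanish near $x=0$, so that $G'(0+)=\theta c_1$. Now \eqref{eq:c1} follows from \eqref{eq:G}.

Let $\delta<0$. We apply $\sum_nz^nK^n$ to \eqref{eq:key} and evaluate at $0$, which gives
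\begin{equation}\label{eq:diff}
P^+-P^-=\sum_{k\ge0}c_k\sum_{w\text{ critical at }\theta_0}\omega_k(w)\sum_{n\ge0}z^nK^n\bar e_{k+|w|,h_w}(0).
\end{equation}
Here $h_w=h_w'(\theta_0)\delta+O(\delta^2)$ is negative by Lemma~\ref{lem:slope}(a). For $h<0$ and $n\ge1$ we have $K^n\bar e_{l,h}(0)=\int_0^{-h/\theta}f_n(y)(\theta y+h)^l\,dy/l!$. With $l=k+|w|$, the innermost sum in \eqref{eq:diff} is therefore
\[
\frac{h_w^l}{l!}-\frac{h_w^{l+1}}{\theta_0\,(l+1)!}\big(F(z)+o(1)\big).
\]
Up to $o(\delta^{m+1})$, only the cases $(k,|w|)=(0,m)$, $(0,m+1)$ and $(1,m)$ remain. Let $A$ be the sum of $\omega_0(w)h_w^{|w|}/|w|!$ over the critical words of length $m$ or $m+1$. It has the stated properties, and
\[
P^+-P^-=P^+A+\frac{\kappa_{m+1}z^m\delta^{m+1}}{(m+1)!}\Big(\theta_0^mc_1-\frac{c_0F(z)}{\theta_0}\Big)+o(\delta^{m+1}).
\]
In the bracket, $c_0$ and $c_1$ may be evaluated at $\theta_0$. We insert \eqref{eq:c1}, divide by $P^+$ and take the logarithm of $P^-/P^+$. The nonlinear terms are $O(\delta^{2m})$, and $2m\ge m+2$. This proves \eqref{eq:wall}.
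\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By \eqref{eq:wall}, $P^+-P^-=\kappa_mz^mP(\theta_0,z)\,\delta^m/m!+O(\delta^{m+1})$. Since the coefficients of $P^\pm$ are analytic at $\theta_0$, this gives the $\cC^{m-1}$ property and \eqref{eq:jump}. If $\theta_0$ is simple, then $\kappa_j$ consists of one term, which is nonzero by Lemma~\ref{lem:slope}(a).

Simplicity for $\theta_0\le(1+a)/(2+a)$ is part of Lemma~\ref{lem:orbit}. Finally, suppose that two distinct words $w,w'$ of the same length are critical at $\theta_0$. Then $(h_w-h_{w'})/(1+a)$ is a nonzero Laurent polynomial with integer coefficients vanishing at $\theta_0$, so $\theta_0$ is algebraic. Solving $h_w(\theta_0)=0$ for $a$ shows that $a$ is algebraic as well.
\end{proof}

\section{The case $\theta\in(0,1)$}

We use the Banach algebra of matrices $B=(B_{kj})_{k,j\ge0}$ with $\|B\|=\sum_{k,j}|B_{kj}|<\infty$. This norm dominates the trace norm on $\ell^2$. Hence $\det(I-B)$ is the limit of the determinants of the finite sections, is an entire function of $B$, and is bounded in modulus by $e^{\|B\|}$, see \cite[Chapter 3]{Si}. By Cauchy's estimates, each of its derivatives is bounded on bounded sets. For complex $z$ and $0<|\theta|<1$, summing first over $j$ and then over $k$ gives
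\begin{equation}\label{eq:norm}
\|M^w\|\;\le\;\frac{e^{|h_w|}}{1-|\theta|}\;|z|^{|w|}\,|\theta|^{|w|(|w|-1)/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

We omit $\theta$ from the notation. There are at most $2^m$ ladder words of length $m$, and their heights lie in $[0,1]$. By \eqref{eq:norm}, the functions $M(z)$ and $D(z)$ are entire, with $M(0)=0$.

The definition of the weights gives $M_{k+1,j+1}(z)=M_{kj}(\theta z)$. Deleting the row and the column of index $0$ thus turns $M(z)$ into $M(\theta z)$. For small $z$, Cramer's rule for the finite sections and a passage to the limit yield
\[
\sum_{r\ge0}\big(M(z)^r\big)_{00}=\big((I-M(z))^{-1}\big)_{00}=\frac{D(\theta z)}{D(z)} .
\]
Together with \eqref{eq:G}, this proves \eqref{eq:ratio}.

To locate the first zero we use the renewal structure of $(p_n)$. It appears in \cite[Section 4.1]{ABRS} for symmetric innovations and in \cite{DS} in general, and we recall the short argument. Heights and the ladder property make sense for arbitrary finite real sequences. Let $q_n$ be the probability that $X_1\cdots X_n$ has the ladder property, and put $Q(z)=\sum_{n\ge1}q_nz^n$. With $Z_k=h_{X_1\cdots X_k}=\theta^{1-k}Y_k$, the block $X_{k+1}\cdots X_l$ has the ladder property if and only if $Z_l\ge Z_k$ and $Z_l<Z_i$ for all $k<i<l$. Hence $T>n$ if and only if $X_1\cdots X_n$ is a concatenation of ladder blocks. The decomposition is unique, the cuts being at the indices $k$ with $Z_k=\min_{k\le i\le n}Z_i$. By independence $P=1/(1-Q)$, that is,
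\begin{equation}\label{eq:Q}
1-Q(z)=\frac{D(z)}{D(\theta z)} .
\end{equation}

Since $p_n\ge(1+a)^{-n}$, the function $P$ is not entire, and so $D$ has zeros. Let $\zeta$ be one of least modulus $\rho$. By \eqref{eq:Q}, the series $Q$ converges for $|z|<\rho/\theta$, and in this disk $1-Q$ and $D$ have the same zeros with the same multiplicities. In particular $Q<1$ on $[0,\rho)$, so that $1=Q(\zeta)\le Q(\rho)\le1$. As $q_1>0$, equality in the triangle inequality forces $\zeta=\rho$. This zero is simple because $Q'(\rho)>0$.

It follows that $P$ has a simple pole at $\zeta$ and no other pole in a slightly larger disk, which gives the asymptotics. Finally, $Y_n\le1/(1-\theta)$ for all $n$, so a sufficiently long run of innovations below $-a/2$ makes the chain negative. Hence $p_n\to0$ and $\zeta>1$.\qed

\subsection{Regularity of the rate and proof of Theorem~\ref{thm:4}(a)}\label{sec:proof4a}

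The matrix $M(\theta,z)$ is discontinuous at critical drifts, but its determinant is not.

\begin{Lemma}\label{lem:smooth}
Let $U\subset(0,1)$ be a compact interval whose interior does not meet $\Theta_k$. Then $\partial_\theta^jD$ exists and is continuous on $U\times\mathbb C$ for $j\le k$, with one-sided derivatives at the endpoints. It is entire in $z$ and is obtained by differentiating the Taylor series of $D$ term by term.
\end{Lemma}

\begin{proof}
Write $D=\sum_nD_n(\theta)z^n$. By \eqref{eq:ratio}, $(\theta^n-1)D_n=\sum_{i=1}^np_iD_{n-i}$. Theorem~\ref{thm:3} thus shows that each $D_n$ is $\cC^k$ on $U$. It suffices to prove, for all $j\ge0$ and $R>0$, that
\begin{equation}\label{eq:bound}
\sup_{n\ge0}\ \sup_{\theta\in U\setminus\Theta_n}R^n\,|D_n^{(j)}(\theta)|<\infty,
\end{equation}
since for $j\le k$ this bound extends to $U$ by continuity.

On a small complex neighborhood of $U$ we have $|\theta|\le q<1$ and $|h_w'|\le C^{|w|}$ for all words $w$. Hence there is $\eta\in(0,1)$ with the following property: if $\vartheta\in U$ and $w\in\cL(\vartheta)$, then $0<|\theta|\le q$ and $|h_w(\theta)|\le2$ on the disk $|\theta-\vartheta|\le\eta^{|w|}$. For $|z|\le R$, Cauchy's estimate and \eqref{eq:norm} give
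\[
\sum_{w\in\cL(\vartheta)}\big\|\partial_\theta^iM^w(\vartheta,z)\big\|\;\le\;\frac{i!\,e^2}{1-q}\sum_{m\ge1}(2R\eta^{-i})^m\,q^{m(m-1)/2}\;<\;\infty
\]
for every $i\ge0$. By the chain rule, the $j$-th derivative at $\theta=\vartheta$ of
\[
\det\Big(I-\sum_{w\in\cL(\vartheta),\ |w|\le n}M^w(\theta,z)\Big)
\]
is bounded uniformly in $\vartheta\in U$, $n$ and $|z|\le R$. If $\vartheta\notin\Theta_n$, then by Lemma~\ref{lem:slope}(b) the coefficient of $z^n$ in this determinant is $D_n(\theta)$ for real $\theta$ near $\vartheta$. Cauchy's estimate in $z$ now gives \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}(a)]
We work with $\zeta=1/\lambda$. Since $\Theta_1$ is empty, $D$ is continuous on $(0,1)\times\mathbb C$. By Theorem~\ref{thm:2} and Rouch\'e's theorem, $\zeta$ is continuous. As it is a simple zero, the implicit function theorem and Lemma~\ref{lem:smooth} show that $\zeta$ is $\cC^k$ on $(0,1)\setminus\Theta_k$. This settles the case $m=\infty$. If $\theta_0\notin\overline\Theta$, then $M$ is a fixed finite sum near $\theta_0$ by Lemma~\ref{lem:slope}(c). In that case $D$ extends holomorphically in $(\theta,z)$, and $\zeta$ is analytic at $\theta_0$.

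Now let $m<\infty$. Choose $\varepsilon>0$ such that $\theta_0$ is the only point of $\Theta_{m+1}$ in $[\theta_0-\varepsilon,\theta_0+\varepsilon]\subset(0,1)$. Lemma~\ref{lem:smooth} applies with $k=m+1$ to both halves of this interval. Write $\log D=\sum_{n\ge1}\beta_n(\theta)z^n$ near $z=0$, and put
\[
\hD(\theta,z)=D(\theta,z)\exp\Big(-\sum_{n=1}^{m+1}\beta_n(\theta)z^n\Big).
\]
This function has the same zeros as $D$, and the same regularity on each half.

By \eqref{eq:ratio}, the coefficient of $z^n$ in $\log P$ is $(\theta^n-1)\beta_n$. Let $\beta_n^\pm$ be the analytic branches of $\beta_n$ on the two sides of $\theta_0$. For $n\ge m+2$ the polynomial $A$ does not contribute to \eqref{eq:wall}, and we get
\[
\beta_n^+-\beta_n^-=\frac{\kappa_{m+1}\,\delta^{m+1}}{\theta_0\,(m+1)!}\,f_{n-m}(0)+o(\delta^{m+1}).
\]
Hence the one-sided derivatives $\partial_\theta^j\hD(\theta_0\pm,z)$ agree for $j\le m$. For $j=m+1$ their difference is an entire function $\Delta$ with Taylor series
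\begin{equation}\label{eq:Delta}
\Delta(z)=\frac{\kappa_{m+1}}{\theta_0}\,z^m\big(F(z)-f_1(0)z\big)\,\hD(\theta_0,z).
\end{equation}

Differentiate the identity $\hD(\theta,\zeta(\theta))=0$ on either side of $\theta_0$. For $1\le j\le m+1$, this expresses $\partial_z\hD\cdot\zeta^{(j)}+\partial_\theta^j\hD$ as a polynomial in $\zeta',\dots,\zeta^{(j-1)}$ and in derivatives of $\hD$ of order less than $j$ in $\theta$. By induction, $\zeta$ is $\cC^m$ near $\theta_0$, and $\zeta^{(m+1)}$ has one-sided limits at $\theta_0$ with
\[
\zeta^{(m+1)}(\theta_0+)-\zeta^{(m+1)}(\theta_0-)=-\frac{\Delta(\zeta_0)}{\partial_z\hD(\theta_0,\zeta_0)},\qquad\zeta_0=\zeta(\theta_0).
\]
If $\kappa_{m+1}=0$, this jump vanishes. For the converse, observe that
\[
p_{n-1}-p_n=\Prob[T=n]\;\le\;\Prob[T>n-1,\ \theta_0Y_{n-1}\le a]=(1+a)f_n(0)\;\le\;p_{n-1}.
\]
By Theorem~\ref{thm:2}, both extreme terms are asymptotic to positive multiples of $\zeta_0^{-n}$. Thus \eqref{eq:Delta} holds for $|z|<\zeta_0$, and $\liminf_{z\uparrow\zeta_0}(\zeta_0-z)F(z)>0$. Since $\zeta_0$ is a simple zero of $\hD(\theta_0,\cdot)$, we conclude that $\Delta(\zeta_0)\ne0$ whenever $\kappa_{m+1}\ne0$.
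\end{proof}

\section{The case $a=1$}

In this section the letters are $\pm1$. If $w$ is critical at $\theta$ and $|w|=m$, then $\theta$ is a root of the Littlewood polynomial $\Pi_w(x)=\sum_{j=1}^mw_jx^{m-j}$. If $y_0,\dots,y_m$ is the corresponding excursion, then $\theta y_m,\dots,\theta y_0$ is an excursion for the drift $1/\theta$, driven by $-w_m,\dots,-w_1$. Order and simplicity are therefore invariant under $\theta\mapsto1/\theta$.

\subsection{Simple critical drifts and proof of Corollary~\ref{cor:1}}\label{sec:cor}

Between $\frac23$ and $\frac32$ we rule out cancellations by an arithmetic argument. The $2$-adic approach to Littlewood polynomials of degree $2^k-1$ is known, see \cite{BHKP}.

\begin{Lemma}\label{lem:eis}
If $|w|=m\ge4$ is a power of $2$ and $s_w=-1$, then $\Pi_w$ is irreducible over $\mathbb Q$. If such a word is critical at $\theta$, then $\theta$ is simple and has order $m$.
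\end{Lemma}

\begin{proof}
Modulo $2$ we have $\Pi_w(x)\equiv(x^m-1)/(x-1)\equiv(x-1)^{m-1}$. Since $w$ has an odd number of letters $-$, we also have $\Pi_w(1)\equiv2\pmod4$. So Eisenstein's criterion applies to $\Pi_w(x+1)$. If $w$ and $w'$ are critical at $\theta$ and $|w'|\le m$, then $\Pi_w$ divides $\Pi_{w'}$. Both polynomials are monic, and hence $w'=w$.
\end{proof}

\begin{Prop}\label{prop:dense}
The simple critical drifts are dense in $[\frac23,1]$.
\end{Prop}

\begin{proof}
Let $U$ be an open interval with closure in $(\frac23,1)$. On $U$ we have $b:=\theta/(1-\theta)>2$. The shifted heights $g_u=h_u+b$ satisfy
\[
g_{+u}=g_u/\theta\qquad\text{and}\qquad g_{-u}=g_u/\theta-2 .
\]
Call $(u,\vartheta)$ a \emph{seed} if $\vartheta\in U$, $u\in\cN(\vartheta)$ and $g_u(\vartheta)=0$.

We first show that a seed exists. For $\theta\in U$, start from the empty word $u_0$, and put $u_{n+1}=-u_n$ if $g_{-u_n}\ge0$ and $u_{n+1}=+u_n$ otherwise. In the first case $h_{u_{n+1}}\le-1$, and in the second $0\le g_{u_{n+1}}<2<b$. By induction, $u_n\in\cN(\theta)$ and $-b\le h_{u_n}\le0$ for all $n$. Suppose that there is no seed. If $u_n$ is the same for all $\theta\in U$, then $g_{-u_n}$ has no zero in $U$, and so $u_{n+1}$ is also the same for all $\theta\in U$. Thus none of the $u_n$ depends on $\theta$. Their heights are uniformly bounded on $U$, which contradicts Lemma~\ref{lem:slope}(a).

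Let $(u,\vartheta)$ be a seed. Choose $\vartheta'>\vartheta$ in $U$ such that $u\in\cN(\theta)$ on $[\vartheta,\vartheta']$. On this interval $h_u$ is nondecreasing and $b$ is increasing, so $g_u(\vartheta')>0$. For every large $j$, the function $g_{+^ju}=\theta^{-j}g_u$ vanishes at $\vartheta$ and exceeds $b$ at $\vartheta'$. This has two consequences.
\begin{enumerate}
\item[(i)] At some point of $(\vartheta,\vartheta')$ we have $g_{+^ju}=b$. There $g_{+^iu}<b$ for $i<j$, so the word $+^ju$ is critical.
\item[(ii)] At some point of $(\vartheta,\vartheta')$ we have $g_{+^ju}=2$. There the word ${-}{+}^{j-1}u$ forms a seed, and its sign is $-s_u$.
\end{enumerate}
By (ii) we may assume $s_u=-1$. Applying (i) with $j+|u|$ a large power of $2$, and then Lemma~\ref{lem:eis}, we find a simple critical drift in $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
(a) The only critical word of length $2$ is ${+}{-}$. It occurs at $\theta=1$, where $\kappa_2=-\frac14$. For $m\ge3$ the word ${+}^{m-1}{-}$ is critical at $\theta_m<\frac23$, and it is the only such word by Lemma~\ref{lem:orbit}. The claims follow from Theorem~\ref{thm:3} and the symmetry $\theta\mapsto1/\theta$.

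(b) For a word $w$ of length $m$, extended periodically, and $\theta\in(0,1)$, let $y_k(\theta)=\sum_{j\ge0}\theta^jw_{k-j}$ be the unique periodic solution of $y_k=\theta y_{k-1}+w_k$. The continuous function $\mu_w(\theta)=\min_ky_k(\theta)$ depends only on the rotation class of $w$. If $\mu_w(\theta)=0$ and $\theta<\theta'<1$, then
\[
y_k(\theta')-y_k(\theta)=(\theta'-\theta)\sum_{j\ge0}(\theta')^j\,y_{k-1-j}(\theta)>0 .
\]
So $\mu_w$ has at most one zero in $(0,1)$. If $w$ is critical at $\theta$, then $\mu_w(\theta)=0$. Moreover $y_k(\theta)$ then vanishes once per period, so $w$ has $m$ distinct rotations. Hence $\Theta_n\cap(0,1)$ has at most $\sum_{m\le n}2^m/m=O(2^n/n)$ elements.

For the lower bounds, let $m\ge4$ be a power of $2$. Consider the words of length $m$ whose number of letters $-$ is odd and less than $m/2$. There are $2^{m-2}$ of them, forming at least $2^{m-2}/m$ rotation classes. For each of them, $\mu_w(0+)=-1$ and $\mu_w(1-)=+\infty$. So $\mu_w(\theta)=0$ for some $\theta\in(0,1)$, and after a rotation we may assume $y_0(\theta)=0$. Then $y_k(\theta)=\Pi_{w_1\cdots w_k}(\theta)\ge0$ for $1\le k\le m$, and $\Pi_w(\theta)=0$. As $\Pi_w$ is irreducible, $y_k(\theta)>0$ for $0<k<m$. Thus $w$ is critical at $\theta$, which is simple of order $m$ and necessarily exceeds $\frac12$. By simplicity, different classes give different drifts. By Theorem~\ref{thm:3}, $p_n$ is analytic at none of them when $n\ge m$. It remains to take for $m$ the largest power of $2$ not exceeding $n$.

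(c) This follows from Proposition~\ref{prop:dense}, the symmetry $\theta\mapsto1/\theta$ and Theorem~\ref{thm:3}.
\end{proof}

\begin{Rem}
The two transition points of $p_5$ given in the introduction come from the critical words ${+}{+}{-}{+}{-}$ and ${+}{+}{+}{-}{-}$. They are simple of order $5$, because $x^4+x^3+x^2+x+1$ is irreducible modulo $2$.
\end{Rem}

\subsection{Proof of Theorem~\ref{thm:4}(b)}\label{sec:proof4b}

We claim that
\begin{equation}\label{eq:closure}
\overline\Theta\cap(0,1)=S\cup[\tfrac23,1).
\end{equation}
There is no critical drift in $(0,\frac12]$. By Proposition~\ref{prop:dense}, it therefore suffices to consider $\theta\in[\frac12,\frac23)$.

If $\theta$ is critical, the corresponding excursion stays in $[0,1/(1-\theta)]$. It satisfies $y_k\ge1$ if $w_k=1$, and $y_k\le(2\theta-1)/(1-\theta)$ if $w_k=-1$. In both cases $y_{k-1}=\tau_\theta(y_k)$. So $0$ is periodic under $\tau_\theta$ and $\theta\in S$. As $S$ is closed, this proves one inclusion.

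Conversely, let $\theta\in S\setminus\Theta$, and define letters $\sigma_n$ by $\tau_\theta^n(0)=(\tau_\theta^{n-1}(0)-\sigma_n)/\theta$. By \eqref{eq:concat}, the word $\sigma_n\cdots\sigma_1$ has height $-\theta\tau_\theta^n(0)\le0$. None of these heights is zero, since $\theta\notin\Theta$. Thus $\cN(\theta)$ contains arbitrarily long words of bounded height, and $\theta\in\overline\Theta$ by Lemma~\ref{lem:slope}(c). This proves \eqref{eq:closure}.

By part (a), $\lambda$ is analytic outside the set \eqref{eq:closure}. By Lemma~\ref{lem:orbit} and Proposition~\ref{prop:dense}, every open interval meeting this set contains a simple critical drift in $(0,1)$. If $m$ is its order, then $\kappa_{m+1}\ne0$, and $\lambda$ is not $\cC^{m+1}$ near it.\qed

\section{Miscellanea}

\subsection{Asymptotic behavior for $\theta>1$}

For $a=1$ and $\theta>1$, the probabilities $p_n(\theta)$ decrease to a limit $\ell(\theta)>0$. The exact speed of convergence is found in \cite[Proposition 4.8]{ABRS} for $\theta\ge2$. The function $D$ gives both the limit and the speed on the whole range.

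\begin{Prop}
Let $a=1$, $\theta>1$ and $r=1/\theta$. Then, for some $c>0$,
\[
\ell(\theta)=\frac{D(r,1)}{D(r,r)}\qquad\text{and}\qquad p_n(\theta)-\ell(\theta)\sim c\,\big(\theta\,\zeta(r)\big)^{-n}\quad\text{as }n\to\infty .
\]
\end{Prop}

\begin{proof}
Let $Y$, $T$, $q_n$, $Q$ and $\zeta$ refer to the drift $r$. By \cite[Theorem 3]{ABRS}, $P(\theta,z)P(r,z)=1/(1-z)$. With \eqref{eq:Q}, this gives
\[
p_n(\theta)=1-q_1-\dots-q_n\qquad\text{and}\qquad1-Q(z)=\frac{D(r,z)}{D(r,rz)} .
\]
The only possible singularity of $Q$ in the disk $|z|\le\theta\zeta$ is a simple pole at $\theta\zeta>1$. The formula for $\ell(\theta)$ follows, and it remains to show that the series $Q$ diverges at $\theta\zeta$.

For $n\ge2$, let $x=-\sum_{j=1}^{n-1}r^{-j}X_{j+1}$ be the starting point from which the innovations $X_2,\dots,X_n$ lead to $0$. The sequence $X_1\cdots X_n$ has the ladder property if and only if this path is positive before its end and $X_1\ge x$. Replace the variable $X_n$ by $x$, with Jacobian $r^{n-1}$. Writing $\Prob_x$ for the law of the chain started at $x$, we obtain
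\[
q_n=\frac{r^{n-1}}4\int_0^1(1-x)\,\Prob_x[T>n-2,\ rY_{n-2}\le1]\,dx\;\ge\;\frac{r^{n-1}}4\int_0^1(1-x)\,\Prob_x[T=n-1]\,dx .
\]
Since $T$ is nondecreasing in the starting point, $\sum_nq_n(\theta\zeta)^{n-1}\ge\frac18\Erw_0[\zeta^T]$. This is infinite by Theorem~\ref{thm:2}.
\end{proof}

\subsection{Non-simple critical drifts}\label{sec:open}

For transcendental $a$, Theorem~\ref{thm:3} shows that $\Theta_n$ is exactly the set of positive drifts at which $p_n$ is not analytic. For $a=1$, the same holds outside $(\frac23,\frac32)$. Inside this interval we have not excluded that several shortest critical words occur at one drift and that their contributions to $\kappa_m$ cancel. None of the results above depends on this point, but it remains open whether $p_n$ is non-analytic at every point of $\Theta_n$ when $a=1$.

\end{document}
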